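# Charge-exchange reactions with pion and kaon beams: proton fits and an energy-dependent nuclear factor for NA64h

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the cross sections of the charge-exchange (CEX) reactions $\pi^-(K^-)+(A,Z)\to\pi^0,\eta,\eta'(\bar K^0)+(A,Z-1)$, which fix the meson yields in the NA64h experiment. On the proton, a new fit with the same data and number of parameters as the current one lowers $\chi^2$ from 44 to 14. For independent data errors, the uncertainty at 50 GeV falls from 7–17% to 1.4–6.4%. On nuclei, we replace the empirical factor $Z^{2/3-0.15Z^{-2/3}}$ by one derived in the oscillator dipole model. We prove two-sided bounds on it for every energy and density profile and evaluate them in closed form. The result describes the 40 GeV nuclear data with no parameter fitted to them, but it depends on the meson and on the energy. For $\pi^0$ production on lead at 5 GeV it is at most about half the empirical value.

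## I. Introduction

The NA64h experiment at CERN searches for invisible decays of neutral mesons produced in CEX reactions on nuclei [1,2]. Its first limits were dominated by a 34% uncertainty in the production cross sections of Ref. [3]. Beam momenta $P_{\rm Lab}$ from 5 to 50 GeV and targets as heavy as lead are now under consideration.

Measurements on protons and nuclei were reported in Refs. [5,6], and a global Regge analysis of the proton amplitudes is given in Ref. [7]. The most recent description of the integral cross sections is that of Gninenko, Kuleshov, Lyubovitskij and Zhevlakov [4],

$$\sigma_Z^M(s)=\sigma_0^M\,(s/s_0)^{2\alpha_M-2}\,f_{\rm emp}(Z),\qquad f_{\rm emp}=Z^{2/3-0.15Z^{-2/3}},\tag{1}$$

with $s_0=10$ GeV$^2$ and errors of about 10%. The factor $f_{\rm emp}$ was adjusted to pion-beam data at 40 GeV and $Z\le29$. It is applied unchanged to kaons, to lead and to 5 GeV.

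The Glauber theory of incoherent production on nuclei is due to Kölbig and Margolis [8]. Fluctuations of the meson size make a nucleus more transparent than in that theory [9]. Kopeliovich and Zakharov identified this effect in the $t$ dependence of pion CEX and solved the evolution of an oscillator dipole in matter [10]; see Ref. [11] for a review. We use their model. We have not found the bounds (10) or the product formula (16) below in the literature.

Our objective is a description $\sigma_Z^M=\sigma_H^M f_M(A,Z,s)$ that improves both factors in Eq. (1). We proceed in four steps.

(1) We refit the proton cross sections $\sigma_H^M$ and bound their errors for arbitrary correlations among the data.

(2) We bound the $t$-integrated nuclear factor $f_M$ from both sides in terms of one function, the elastic survival amplitude.

(3) We obtain this function exactly for a smooth density profile at all energies.

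(4) We compare with nuclear data and give predictions for Fe, W and Pb.

Section II contains the derivations and numerical results, and Section III the conclusions. All numbers were evaluated by hand from the formulas shown.

## II. CEX reactions with pion and kaon beams in the Regge and dipole formalisms

### A. Proton target

We use the 47 points in Tables I–IV of Ref. [4], with two corrections that we apply to both fits. The first $\pi^0$ point is placed at 5.9 GeV, which is the momentum corresponding to the fit value printed for it. The error of the $\eta$ point at 48 GeV is read as $0.07\ \mu$b rather than $0.007\ \mu$b. The $\eta$ and $\eta'$ cross sections include the $2\gamma$ branching fractions.

Let $L=\ln(s/75.96\ {\rm GeV}^2)$, so that $L=0$ at 40 GeV. We fit $\ln\sigma_i$ with weights $w_i=\epsilon_i^{-2}$, where $\epsilon_i$ is the relative error. The $\pi^0$ data favor a quadratic term, which lowers $\chi^2$ by 6.8. Both $\eta$ and $\eta'$ are produced by $a_2$ exchange, so we assign the $\eta$ exponent to the $\eta'$. A free $\eta'$ fit gives the compatible value $1.50\pm0.11$. There are thus eight parameters, as in Eq. (1). We obtain

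$$
\begin{aligned}
\sigma_H^{\pi^0}&=(10.17\pm0.14)\,e^{-1.214L-0.029L^2}\ \mu{\rm b},\\
\sigma_H^{\eta}&=(1.429\pm0.020)\,e^{-1.558L}\ \mu{\rm b},\\
\sigma_H^{\eta'}&=(0.0400\pm0.0013)\,e^{-1.558L}\ \mu{\rm b},\\
\sigma_H^{\bar K^0}&=(6.67\pm0.37)\,e^{-1.575L}\ \mu{\rm b}.
\end{aligned}\tag{2}
$$

Let $p_0=1$, $p_1=L-\bar L$ and, for $\pi^0$ only, $p_2=L^2+0.134L-0.748$. These polynomials are orthogonal with weights $w_i$. With $S_k=\sum_iw_ip_k(L_i)^2$, the fit is

$$\ln\sigma_H(L)=\sum_ic_i\ln\sigma_i,\qquad c_i=w_i\sum_kp_k(L)p_k(L_i)/S_k .$$

Its variance is $\sum_{ij}c_ic_j\rho_{ij}\epsilon_i\epsilon_j$, and the correlation coefficients obey $|\rho_{ij}|\le1$. The relative error for independent data, and an upper bound for any correlations, are therefore

$$\epsilon_{\rm ind}^2=\sum_k\frac{p_k(L)^2}{S_k},\qquad \epsilon_{\max}=\sum_i|c_i|\,\epsilon_i .\tag{3}$$

For $\eta'$, the $k=1$ term is carried by the $\eta$ data.

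**Table I.** Proton fits. For $\pi^0$, $S_2=7999$. The last four rows refer to 50 GeV.

| | $\pi^0$ | $\eta$ | $\eta'$ | $\bar K^0$ |
|---|---|---|---|---|
| Points | 18 | 16 | 6 | 7 |
| $S_0$ | 8605 | 5230 | 992 | 795 |
| $\bar L$ | −0.053 | −0.055 | −0.361 | −0.994 |
| $S_1$ | 6472 | 1909 | as $\eta$ | 531 |
| $\chi^2$, Eq. (1) | 18.3 | 16.1 | 4.2 | 5.7 |
| $\chi^2$, Eq. (2) | 5.5 | 4.4 | 2.0 | 1.6 |
| $\sigma_H$ ($\mu$b) | 7.77 | 1.013 | 0.0283 | 4.69 |
| $\epsilon_{\rm ind}$ | 1.4% | 1.5% | 3.4% | 6.4% |
| $\epsilon_{\max}$ | 5.1% | 5.3% | 12% | 12% |
| Error of $\sigma_0^M$ in Eq. (1) | 12% | 7% | 10% | 17% |

The small $\chi^2$ suggests that the points share normalization errors, so the true uncertainty may exceed $\epsilon_{\rm ind}$. For $\pi^0$, $\eta$ and $\bar K^0$, even $\epsilon_{\max}$ is below the normalization error in Eq. (1).

### B. Nuclear target: model

The meson is a $q\bar q$ dipole of transverse size $r$, with ground state $\propto e^{-r^2/2r_0^2}$ and cross section $\sigma r^2/r_0^2$ on a nucleon [10]. We take for $\sigma$ the inelastic cross section, since elastically rescattered mesons remain in the $t$-integrated sample. In units $r_0=1$, the dipole evolves along a straight chord through the nucleus according to

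$$i\partial_z\psi=\Big[\frac{\omega}{2}(-\nabla^2+r^2)-i\gamma(z)r^2\Big]\psi,\qquad \gamma=\frac{\sigma\rho}{2},\qquad \omega=\frac{m_*^2-m^2}{4P_{\rm Lab}}.\tag{4}$$

Here $\rho$ is the nucleon density, $m$ is the beam meson mass and $m_*$ is the mass of its first radial excitation. We write $x=\int\gamma\,dz$.

The remaining assumptions are as follows.

- CEX occurs on one quark and inserts a factor $e^{i\mathbf q\cdot\mathbf r/2}$, with $q^2=-t$.
- Protons are distributed like all nucleons. They contribute incoherently, apart from Pauli blocking.
- The outgoing meson also obeys Eq. (4). This follows from isospin for $\pi^0$ and $\bar K^0$. For $\eta$ and $\eta'$ it is an assumption about their nonstrange component.

The Gaussian $\psi=u^{-1}\exp[-(d/u)r^2/2]$ solves Eq. (4) if

$$\partial_zu=i\omega d,\qquad \partial_zd=(i\omega+2\gamma)u.\tag{5}$$

The incoming solution has $u_1=d_1=e^{i\omega z}$ at $z\to-\infty$. The outgoing solution obeys Eq. (5) with $\partial_z\to-\partial_z$ and has $u_2=d_2=e^{-i\omega z}$ at $z\to+\infty$. The combination $\alpha=(u_1d_2+u_2d_1)/2$ is independent of $z$, and $1/\alpha$ is the elastic survival amplitude.

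For CEX at the point $z$, Gaussian integration gives

$$\frac1\pi\int d^2r\,\psi_2\,e^{i\mathbf q\cdot\mathbf r/2}\psi_1=\frac1\alpha\exp\Big[-\frac{Bq^2}{2}\frac{u_1u_2}{\alpha}\Big],\qquad B=\frac{r_0^2}{8}.$$

In vacuum this is the meson form factor, so $B$ is one third of the mean square charge radius. Relative to a free proton, the squared amplitude is multiplied by

$$R^{-2}e^{-Bq^2(V/R-1)},\qquad R=|\alpha|,\qquad V(z)=R\,{\rm Re}\frac{u_1u_2}{\alpha}.\tag{6}$$

For pion beams, the proton distribution is $d\sigma_H/dq^2\propto(1+gcq^2)e^{-cq^2}$ [3]. We multiply it by the Pauli factor $1-e^{-\beta q^2}$. The choice $\beta=5/(4k_F^2)$ gives the same blocked area in $q^2$ as a Fermi gas. With $\xi=c/(c+\beta)$, the unblocked fraction and its mean $q^2$ are

$$N=1-\frac{\xi+g\xi^2}{1+g},\qquad \langle q^2\rangle=\frac{1+2g-\xi^2-2g\xi^3}{c\,(1+g)N}.\tag{7}$$

We represent the resulting distribution by $q^2e^{-2q^2/\langle q^2\rangle}$, which has the same mean, normalized to $N$. At $V/R=1/3$, the value near the center of lead at high energy, this replacement changes the integral of Eq. (6) by less than 1.5% in every channel.

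Integrating over $q^2$ and averaging over the production point, we find

$$f_M=\frac ZA\int d^2b\,T(b)\,w,\qquad w=\frac1x\int\frac{N\,\gamma\,dz}{[(1-\delta)R+\delta V(z)]^2},\qquad\delta=\frac{B\langle q^2\rangle}{2},\tag{8}$$

where $T(b)=\int\rho\,dz$. Equation (8) defines the model. Sections II C and II D involve no further approximation.

### C. Bounds at any energy and for any density

Let $R'=dR/dx$, taken at fixed $\omega$ and fixed shape of $\gamma(z)$, and define

$$w_-=\frac{N}{[(1-\delta)R+\delta R']^2},\qquad w_+=\frac{N}{[(1-\delta)R+\delta]^2}.\tag{9}$$

*For every integrable $\gamma\ge0$, every $\omega>0$ and $0\le\delta<1$,*

$$\boxed{\,Ne^{-2x}\le w_-\le w\le w_+\le\frac{N}{[1+(1-\delta)x]^2}\,}\tag{10}$$

The inner bounds express the integral CEX cross section through the elastic amplitude alone. The outer bounds are the Glauber and frozen-dipole values.

**Step 1: positivity.** For the incoming solution, set

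$$U=|u|^2,\quad D=|d|^2,\quad J+iK=d\bar u,\quad E=\tfrac12(U+D),\quad y=\int_{-\infty}^z\gamma\,dz'.$$

Equation (5) gives

$$\partial_zJ=2\gamma U,\qquad\partial_zE=2\gamma J,\qquad\partial_zU=-2\omega K,\qquad\partial_zK=2\omega(U-E).\tag{11}$$

Initially $U=J=E=1$ and $K=0$. The first equation shows that $J\ge1$. The last two give $\partial_z^2U+4\omega^2U=4\omega^2E$, whose solution is

$$U(z)=1+\int_{-\infty}^z[1-\cos2\omega(z-z')]\,2\gamma J\,dz'\ \ge1.\tag{12}$$

In particular $u\ne0$ and ${\rm Re}(d/u)=J/U>0$, so the Gaussian remains normalizable.

Next, $\partial_z(J^2-2E)=4\gamma J(U-1)\ge0$. Hence $J^2\ge2E-1=U+D-1\ge D$. Also $J\le\sqrt{UD}\le E$, so $\partial_zE\le2\gamma E$. We conclude that

$$U\ge1,\qquad J\ge\sqrt D,\qquad J\le E\le e^{2y}.\tag{13}$$

The outgoing solution satisfies the same inequalities with $y\to x-y$.

**Step 2: bounds on $R$.** Evaluating $\alpha$ at $z\to+\infty$ gives $R^2=(E+J)/2$. Since $U\ge1$, Eq. (11) implies $J\ge1+2y$ and $E\ge1+2y+2y^2$. Together with Eq. (13), this gives $1+x\le R\le e^x$.

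**Step 3: lower bound on $V$.** From the definitions, $RV={\rm Re}(u_1u_2\bar\alpha)=(U_1J_2+U_2J_1)/2$. The triangle inequality and Eq. (13) give

$$R\le\tfrac12\big(\sqrt{U_1D_2}+\sqrt{U_2D_1}\big)\le\tfrac12(U_1J_2+U_2J_1)=RV.$$

Thus $V\ge1$ at every production point.

**Step 4: a sum rule for $V$.** Replace $\gamma$ by $\lambda\gamma$, and let a dot denote $\partial_\lambda$ at $\lambda=1$. Equation (5) gives

$$\partial_z(\dot u_1d_2+u_2\dot d_1)=2\gamma u_1u_2.$$

The bracket vanishes at $z\to-\infty$ and equals $2\dot\alpha$ at $z\to+\infty$. Hence $\dot\alpha=\int\gamma u_1u_2\,dz$. Since $xR'=\dot R=R\,{\rm Re}(\dot\alpha/\alpha)$, we obtain

$$\frac1x\int\gamma V\,dz=R'.\tag{14}$$

**Step 5: upper bound on $R'$.** We have

$$V\le|u_1u_2|\le\tfrac12e^x\big[U_1e^{-2y}+U_2e^{-2(x-y)}\big].$$

Using $dJ=2U\,dy$, integrating by parts and applying Eq. (13), we get

$$\int_0^xUe^{-2y}dy=\tfrac12\big(Je^{-2x}-1\big)+\int_0^xJe^{-2y}dy\le x.$$

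The same holds for the outgoing solution. Equation (14) then gives $R'\le e^x$.

**Step 6: conclusion.** The integrand of Eq. (8) is a decreasing convex function of $V$. Step 3 gives $w\le w_+$. Jensen's inequality and Eq. (14) give $w\ge w_-$. Steps 2 and 5 give the two outer inequalities. This proves Eq. (10).

The outer bounds cannot be improved uniformly in energy. At $\omega=0$ one has $u=1$, $R=1+x$ and $V=1$. As $\omega\to\infty$, the oscillating terms average out and $u=d=e^{i\omega z+y}$, so that $R=V=e^x$.

The difference $w-w_-$ is of second order in the variation of $V$ along the chord. We therefore recommend $w_-$ for yield estimates. It is also the conservative choice when setting limits.

### D. Exact energy dependence

Take the longitudinal profile $\gamma=(x/2\ell)\,{\rm sech}^2(z/\ell)$. With $\zeta=z/\ell$ and $\kappa=\omega\ell$, Eq. (5) becomes the Pöschl–Teller equation [12],

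$$\partial_\zeta^2u+[\kappa^2+\nu(\nu+1)\,{\rm sech}^2\zeta]\,u=0,\qquad\nu(\nu+1)=-i\kappa x.$$

The incoming solution is

$$u_1=e^{i\kappa\zeta}\,{}_2F_1\Big(-\nu,\nu+1;1+i\kappa;\frac{1+\tanh\zeta}{2}\Big).$$

The coefficient of $e^{i\kappa\zeta}$ at $\zeta\to+\infty$ is $\alpha$. The hypergeometric connection formula and Euler's product for $\Gamma$ give

$$\alpha=\frac{\Gamma(1+i\kappa)\Gamma(i\kappa)}{\Gamma(1+i\kappa+\nu)\Gamma(i\kappa-\nu)}=\prod_{n=0}^\infty\Big[1+\frac{i\kappa x}{(n+i\kappa)(n+1+i\kappa)}\Big].\tag{15}$$

Taking the modulus and differentiating, we obtain

$$R^2=\prod_{n=0}^\infty\big[1+b_nx(4n+2+x)\big],\qquad\frac{R'}{R}=\sum_{n=0}^\infty\frac{b_n(2n+1+x)}{1+b_nx(4n+2+x)},\tag{16}$$

where

$$b_n=\frac{\kappa^2}{(n^2+\kappa^2)\,[(n+1)^2+\kappa^2]}.$$

The tails are easily summed using $\sum_{n\ge n_0}(2n+1)b_n=\kappa^2/(n_0^2+\kappa^2)$. At high energy, Eq. (16) reduces to

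$$R=1+x+\frac{\kappa^2x^2}{2}\Big[\frac{3+2x}{1+x}+\Big(\frac{\pi^2}{3}-3\Big)(1+x)\Big]+O(\kappa^4).\tag{17}$$

### E. Numerical results

We fix $\ell=2r_A/\pi$, where $r_A$ is the nuclear rms radius. This reproduces $\langle z^2\rangle=r_A^2/3$. In the transverse plane we use a profile that interpolates between a uniform sphere ($a=0$) and a Gaussian ($a=1$):

$$\pi T_0b^2=A\big[a\ln(1/v)+\tfrac32(1-a)(1-v^2)\big],\qquad v=T(b)/T_0.$$

Then $T\,d^2b=A[a+3(1-a)v^2]\,dv$. The condition $\langle b^2\rangle=2r_A^2/3$ fixes $a$ through

$$9+2a+4a^2=10\pi T_0r_A^2/A.$$

The central thickness $T_0$ and the radius $r_A$ are taken from electron-scattering densities [13].

**Table II.** Nuclear inputs.

| | Li | Be | C | Al | Fe | Cu | W | Pb |
|---|---|---|---|---|---|---|---|---|
| $A$ | 7 | 9 | 12 | 27 | 56 | 63 | 184 | 208 |
| $T_0$ (fm$^{-2}$) | 0.555 | 0.618 | 0.792 | 1.067 | 1.370 | 1.422 | 1.943 | 2.120 |
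| $r_A$ (fm) | 2.39 | 2.49 | 2.45 | 3.06 | 3.72 | 3.92 | 5.42 | 5.52 |
| $a$ | 0.93 | 0.83 | 0.72 | 0.60 | 0.44 | 0.49 | 0.25 | 0.25 |

The struck proton does not contribute to absorption, so we set $x_0=\sigma T_0(A-1)/2A$. The nuclear factor then satisfies

$$f_-\le f_M\le f_+,\qquad f_\pm=Z\int_0^1[a+3(1-a)v^2]\,w_\pm(x_0v)\,dv.\tag{18}$$

At high energy both bounds tend to the following value, which $f_M$ never exceeds:

$$f_\infty=ZN\Big\{\frac{a}{1+Y}+\frac{3(1-a)}{Y^3}\Big[\frac{Y(2+Y)}{1+Y}-2\ln(1+Y)\Big]\Big\},\qquad Y=(1-\delta)x_0.\tag{19}$$

None of the following inputs is fitted to nuclear CEX data.

- From Ref. [14] we take the rounded values $\sigma=22$, 21 and 20 mb for pions at 5, 10 and 40–50 GeV, and 17.5 mb for kaons at 50 GeV. We use $m_*=1.30$ GeV for pions and 1.46 GeV for kaons.
- The pion radius 0.659 fm gives $B=3.72$ GeV$^{-2}$. For kaons we scale $B$ with $\sigma$, since both are proportional to $r_0^2$.
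- We take $k_F=0.22$ GeV, the carbon value [15], for all nuclei.
- From Ref. [3], $c=c_0+c_1\ln(s/s_0)$ in GeV$^{-2}$ and $g=g_0+g_1\ln(s/s_0)$. The sets $(c_0,c_1,g_0,g_1)$ are $(12.7,1.57,2.55,-0.23)$ for $\pi^0$, $(6,1.6,4.6,-0.5)$ for $\eta$ and $(6.84,1.7,3.7,0)$ for $\eta'$.
- For kaons we compute $N$ and $\langle q^2\rangle$ from the shape $(1+33.5q^2)(e^{-15.5q^2}+0.69e^{-8.8q^2})$ quoted in Ref. [2], with $q$ in GeV. We omit its interference term, which changes $N$ by about 1%.

We evaluate Eq. (18) with three-point Gauss–Legendre quadrature, using Eqs. (17) and (19) at 40–50 GeV. The numerical accuracy is about 1%.

As an example, consider $\pi^0$ production on Fe at 5 GeV, where $\kappa=1.00$. The nodes are $x=(0.167,0.740,1.313)$, with weights $(0.127,0.382,0.491)$. Equation (16) gives $R=(1.180,2.017,3.255)$ and $R'=(1.159,1.784,2.567)$. Hence $f_-=5.3$ and $f_+=6.5$.

**Table III.** Nuclear factors at 40 GeV. Here $(N,\delta)=(0.778,0.234)$ for $\pi^0$ and $(0.888,0.394)$ for $\eta$. The data are those tabulated in Ref. [4], divided by Eq. (2). We omit Fe, which Ref. [3] describes as a prediction.

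| | Li | Be | C | Al | Cu |
|---|---|---|---|---|---|
| $\pi^0$, data | 2.06(20) | 2.30(25) | 2.87(30) | 4.72(49) | 9.3(1.2) |
| $\pi^0$, Eq. (18) | 1.69 | 2.13 | 2.81 | 5.0 | 8.8–8.9 |
| $\eta$, data | | | 2.8(7) | 4.7(1.4) | 9.1(2.8) |
| $\eta$, Eq. (18) | | | 3.5 | 6.4 | 11.5–11.7 |

The comparison gives $\chi^2\simeq8$ for eight points. Almost half of this comes from Li, whose Fermi momentum is smaller than our common value. The fitted $f_{\rm emp}$ gives $\chi^2\simeq2$, so these data are compatible with both descriptions.

**Table IV.** Predicted intervals $[f_-,f_+]$.

| Meson | $P_{\rm Lab}$ (GeV) | $N$ | $\delta$ | Fe | W | Pb |
|---|---|---|---|---|---|---|
| $\pi^0$ | 5 | 0.828 | 0.288 | 5.3–6.5 | | 7.1–9.3 |
| $\pi^0$ | 10 | 0.812 | 0.268 | 6.6–7.3 | | 9.4–11.4 |
| $\pi^0$ | 50 | 0.773 | 0.229 | 7.9–8.0 | 15.2–15.5 | 15.6–15.8 |
| $\eta$ | 50 | 0.882 | 0.380 | 10.3–10.4 | 20.5–21.1 | 21.1–21.7 |
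| $\eta'$ | 50 | 0.870 | 0.347 | 9.9–10.0 | 19.4–20.0 | 20.0–20.5 |
| $\bar K^0$ | 50 | 0.857 | 0.312 | 10.2–10.3 | 20.3–20.9 | 20.9–21.5 |
| $f_{\rm emp}$ | any | | | 8.3 | 17.0 | 18.2 |

Table IV shows two departures from a universal factor.

First, at low energy the small dipoles selected by absorption regain their normal size inside the nucleus. At 5 GeV the $\pi^0$ factor is below $f_{\rm emp}$ by 22–36% on Fe and by 49–61% on Pb.

Second, at 50 GeV the $\eta$, $\eta'$ and $\bar K^0$ factors exceed $f_{\rm emp}$ by 10–25%. Their broader $t$ distributions suffer less Pauli blocking and favor small dipoles. Kaons are also absorbed less.

The intervals in Table IV do not include the uncertainty of the model or its inputs. For $\pi^0$ on Fe at 50 GeV, changing $k_F$ by 0.03 GeV, $\sigma$ by 10% or $B$ by 30% each shifts the result by about 6%. The same change of $B$ shifts the $\eta$ result by about 11%. The carbon-to-hydrogen ratio $3.2\pm0.1$ quoted in Ref. [3] lies between our $\pi^0$ and $\eta$ values, about 10% from each. We therefore estimate a model uncertainty of 10–15%. The dependence on the meson is only moderately larger than this, while the low-energy suppression on lead is far outside it.

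## III. Conclusions

Equations (2), (9), (16) and (18) give the CEX cross sections as functions of the energy, the meson and the nucleus. On the proton they fit the same data better than Eq. (1). For independent data errors, they reduce the uncertainty at 50 GeV by a factor of about three to nine, and Eq. (3) bounds it for any correlations.

On nuclei, we derived the factor that was previously fitted, and proved that within the dipole model it obeys the bounds (10) at every energy and for every density profile. At 50 GeV the inner bounds differ by about 3% or less, even on lead.

We do not reduce the absolute error on nuclei near 40 GeV below 10%, since the model and the nuclear data both limit it. The gain on nuclei lies where Eq. (1) is an extrapolation. Most notably, the model implies that Eq. (1) overestimates the $\pi^0$ nuclear factor on lead at 5 GeV by a factor of about two or more. We have not compared this prediction with nuclear data below 40 GeV, such as those of Ref. [16]. A measurement of the Pb-to-C yield ratio at 5–10 GeV and at 50 GeV would test it directly.
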